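\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\ex{\mathrm{ex}}
\def\eps{\varepsilon}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\begin{document}

\title{Decomposition of Graphs into Copies of $H$ and Single Edges for Almost All $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi(n,H)$ be the least integer such that the edges of every $n$-vertex graph can be split into at most $\phi(n,H)$ copies of $H$ and single edges. A conjecture of Pikhurko and Sousa states that $\phi(n,H)$ equals the Tur\'an number $\ex(n,H)$ when $\chi(H)\ge3$ and $n$ is large. It is known for edge-critical graphs, $(k,r)$-fans and intersecting odd cycles. We prove it for every $H$ with a vertex whose deletion lowers the chromatic number, a class containing all of these graphs. We also prove it when $1\le\delta(H)\le\chi(H)-3$ and when $\chi(H)\ge24|V(H)|^{6/7}$. In particular, the conjecture holds for almost all graphs $H$. For general $H$, we improve the error term of Allen, B\"ottcher and Person by a power of $n$ whenever it is superlinear.
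\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $e(G)$, $\delta(G)$ and $\chi(G)$ for the number of edges, the minimum degree and the chromatic number of $G$. A vertex $x$ has degree $\deg_G(x)$, and it has $e_G(x,S)$ neighbors in a set $S$. A \emph{$k$-star} is a copy of $K_{1,k}$, and $[a,b]$ is the set of integers from $a$ to $b$. The Tur\'an graph with $n$ vertices and $r$ parts is $T_{n,r}$.

Throughout, $H$ is a fixed graph without isolated vertices; for large $n$, such vertices would not affect the functions defined below. Let $\sigma(H)$ be the least size of a color class in a proper $\chi(H)$-coloring of $H$. Thus $\sigma(H)=1$ exactly when $\chi(H-v)<\chi(H)$ for some vertex $v$. If deleting a single edge lowers the chromatic number, then $H$ is \emph{edge-critical}. The largest number of edges in an $H$-free graph of order $n$ is $\ex(n,H)$, and the $H$-free graphs attaining it are the \emph{extremal graphs for $H$}. An \emph{$H$-decomposition} of $G$ splits $E(G)$ into copies of $H$ and single edges. If $\nu_H(G)$ is the largest number of edge-disjoint copies of $H$ in $G$, then the least number of parts in such a decomposition is
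$$\phi(G,H)=e(G)-(e(H)-1)\nu_H(G).$$
Let $\phi(n,H)$ be the maximum of $\phi(G,H)$ over all graphs $G$ of order $n$. An extremal graph for $H$ shows that $\phi(n,H)\ge\ex(n,H)$.

Equality was established for $K_3$ by Erd\H{o}s, Goodman and P\'osa~\cite{EGP} and for larger cliques by Bollob\'as~\cite{Bol}. Pikhurko and Sousa~\cite{PS} showed that the two functions differ by $o(n^2)$ for every non-bipartite $H$, and they expected that no error term is needed.

\begin{conj}[\cite{PS}]\label{conj}
If $\chi(H)\ge3$, then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$.
\end{conj}

The first general exact result is due to \"Ozkahya and Person.

\begin{thm}[\cite{OP}]\label{thm:OP}
Let $H$ be edge-critical with $\chi(H)=r\ge3$. For large $n$ we have $\phi(n,H)=\ex(n,H)$, and $T_{n,r-1}$ is the only graph attaining $\phi(n,H)$.
\end{thm}

Liu and Sousa~\cite{LS} settled the case of $k$ triangles sharing one vertex. Hou, Qiu and Liu extended this to the \emph{$(k,r)$-fan}, which consists of $k$ copies of $K_r$ sharing one vertex~\cite{HQL}, and later to odd cycles sharing one vertex~\cite{HQL2}. As far as we know, these are all the cases in which Conjecture~\ref{conj} has been verified. Each of these graphs has $\sigma(H)=1$, and each proof uses the exact value of $\ex(n,H)$. For arbitrary $H$ with $\chi(H)=r\ge3$, the best estimate we know comes from the work of Allen, B\"ottcher and Person~\cite{ABP}, which gives
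\begin{equation}\label{eq:ABP}
\phi(n,H)-\ex(n,H)=O\big(\ex(n,H)-e(T_{n,r-1})\big)=O\big(n^{2-1/\sigma(H)}\big).
\end{equation}

We give an argument that does not require knowing $\ex(n,H)$. It yields our main result.

\begin{thm}\label{thm:main}
Let $\chi(H)=r\ge3$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\chi(H-v)=r-1$ for some vertex $v$;
\item[(b)] $\delta(H)\le r-3$;
\item[(c)] $r\ge24|V(H)|^{6/7}$.
\end{itemize}
Then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$. Moreover, under (a), under (c), and under (b) with $\delta(H)\ge2$, every graph attaining $\phi(n,H)$ is an extremal graph for $H$.
\end{thm}

Part (a) extends the decomposition theorems of \cite{HQL,HQL2,LS,OP}. It also covers all wheels and, more generally, the join of a vertex with any graph that has an edge. By (b), attaching one pendant edge to any graph of chromatic number at least $4$ produces a graph satisfying the conjecture. Almost all graphs on $h$ vertices have independence number at most $2\log_2h$, and hence chromatic number at least $h/(2\log_2h)$. So (c) has the following consequence.

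\begin{cor}
The proportion of graphs $H$ on the vertex set $[1,h]$ for which Conjecture~\ref{conj} holds tends to $1$ as $h\to\infty$.
\end{cor}

We do not settle the conjecture for every $H$. For the remaining graphs, the same argument sharpens~\eqref{eq:ABP}.

\begin{thm}\label{thm:error}
Let $\chi(H)=r\ge3$. Then
$$\phi(n,H)=\ex(n,H)+O\big(n^{2-2/\sigma(H)}\big).$$
If $\ex(n,H)=e(T_{n,r-1})+O(n^{1+\alpha})$ with $0\le\alpha<1$, then also
$$\phi(n,H)=\ex(n,H)+O\big(n^{2/(2-\alpha)}\big).$$
\end{thm}

Note that $2/(2-\alpha)<1+\alpha$ for $0<\alpha<1$. As examples of the first estimate, the error drops from $O(n^{3/2})$ to $O(n)$ for $K_{2,2,2}$, and from $O(n^{5/3})$ to $O(n^{4/3})$ for $K_{3,3,3}$.

Section 2 collects the lemmas. Theorems~\ref{thm:main} and~\ref{thm:error} are proved in Sections 3 and 4.

\section{Lemmas}

Suppose that the vertex set of a graph $F$ is partitioned. A pair of vertices is \emph{inner} if it lies in one part, and \emph{crossing} otherwise. A crossing pair that is not an edge is \emph{missing}. We write $\iota_F(x)$ and $\mu_F(x)$ for the numbers of inner edges and of missing pairs at $x$.

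As in \cite{ABP,HQL}, the starting point is the stability lemma of \"Ozkahya and Person.

\begin{lem}[\cite{OP}]\label{lem:stab}
Let $\chi(H)=r\ge3$, $H\ne K_r$ and $\gamma>0$. If $n$ is large, then every graph $G$ of order $n$ with $\phi(G,H)\ge\ex(n,H)$ has a vertex partition into $r-1$ parts with fewer than $\gamma n^2$ inner edges.
\end{lem}

We use the K\H{o}v\'ari--S\'os--Tur\'an bound in the following form. The sets $A$ and $B$ may overlap.

\begin{lem}[\cite{KST}]\label{lem:KST}
If $F$ is $K_{s,t}$-free and $A,B\subseteq V(F)$, then
$$\sum_{y\in B}e_F(y,A)\le t^{1/s}|A||B|^{1-1/s}+s|B|.$$
\end{lem}

The next lemma is the main tool for Theorem~\ref{thm:main}(c).

\begin{lem}\label{lem:stars}
Let $k\ge20$, $\kappa=20k^2$ and $q\ge50k^6$. Let $F$ be a graph with parts $V_1,\dots,V_q$, and let $\mu$ be a function on $V(F)$ with $\mu\ge\mu_F$. Put
$$Y_j=\{x\in V_j:\mu(x)>\kappa\},\qquad M_j=\sum_{x\in Y_j}\mu(x).$$
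Suppose that each $F[V_j]$ is $K_{k,k}$-free and has more than $M_j/2$ edges meeting $Y_j$. Then one can choose a $k$-star inside each of $k$ distinct parts so that every leaf of each star is adjacent to all vertices of the other stars.
\end{lem}

\begin{proof}
\textbf{Step 1.} We find in each $F[V_j]$ a family of at least $s_j$ vertex-disjoint $k$-stars, where $s_j$ is a real number and one of the following holds:
\begin{itemize}
\item[(i)] $s_j=1$, and every leaf $x$ has $\mu(x)\le\kappa$;
\item[(ii)] $s_j>1$, every leaf $x$ has $\mu(x)\le\kappa s_j^{1-1/(2k+1)}$, and every $y\in V_j$ has $\mu(y)\le s_j^{2k}$.
\end{itemize}

Fix $j$, and write $M=M_j$ and $\tau=M^{1/(4k)}$. Since $Y_j\ne\emptyset$, we have $M>\kappa$, and $\mu\le M$ on $V_j$. For $i\in[0,2k]$ let $U_i=\{x\in V_j:\mu(x)>\kappa\tau^i\}$. Then $U_0=Y_j$ and $|U_i|\le M/(\kappa\tau^i)$. Let $\cS_i$ be a maximal family of vertex-disjoint $k$-stars in $F[V_j]$ with no leaf in $U_i$, and let $S_i$ be the set of vertices it covers. If $\cS_0\ne\emptyset$, then (i) holds. If $|\cS_i|\ge\tau^{i+1}$ for some $i\ge1$, then (ii) holds with $s_j=\tau^{i+1}$. Suppose that neither happens.

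We count the edges $uy$ of $F[V_j]$ that meet $Y_j$, naming the ends so that $\mu(u)\ge\mu(y)$. Thus $u\in Y_j$. At most $|U_{2k}|^2\le M/\kappa$ of these edges have $y\in U_{2k}$. To each other edge assign the least index $i$ with $y\notin U_i$. By maximality, a vertex of $V_j\setminus S_i$ has fewer than $k$ neighbors in $V_j\setminus(U_i\cup S_i)$. So at most $k|Y_j|\le kM/\kappa$ edges of index $i$ avoid $S_i$.

If an edge of index $i$ meets $S_i$, then $i\ge1$ and both its ends lie in $U_{i-1}$. Put $B=M/(\kappa\tau^{i-1})$. Then $|U_{i-1}|\le B$, and $B\ge\tau^{2k}/\kappa$ gives $B^{-1/k}\le\kappa^{1/k}\tau^{-2}$. By Lemma~\ref{lem:KST} and $k\kappa\le2^k$, the number of these edges is at most
$$k^{1/k}(k+1)\tau^{i+1}B^{1-1/k}+kB\le\big((k\kappa)^{1/k}(k+1)+k\big)\frac M\kappa\le(3k+2)\frac M\kappa.$$
In total, at most $\big(1+(2k+1)k+2k(3k+2)\big)M/\kappa\le M/2$ edges of $F[V_j]$ meet $Y_j$, a contradiction.

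\textbf{Step 2.} We divide the indices $j$ into $k^2$ groups. Those satisfying (i) form one group. The others are grouped by the residue of $\ell_j=\lfloor(2k+1)\ln\ln s_j\rfloor$ modulo $k^2-1$. Let $J$ be a largest group, so that $|J|\ge50k^4$. We claim that if $a,b\in J$ are distinct, $x$ is a leaf of the family in $V_a$, and $y\in V_b$, then
\begin{equation}\label{eq:scale}
\mu(x)\le\kappa s_b\quad\text{or}\quad\mu(y)\le\kappa s_a.
\end{equation}
This is clear if $s_a\le s_b$. So let $s_a>s_b$, in which case both indices satisfy (ii). If $\ell_a=\ell_b$, then $\ln s_b/\ln s_a\ge e^{-1/(2k+1)}\ge1-1/(2k+1)$, and so $\mu(x)\le\kappa s_b$. Otherwise
$$\ln\ln s_a-\ln\ln s_b\ge\frac{k^2-2}{2k+1}\ge\ln(2k),$$
and so $\mu(y)\le s_b^{2k}\le s_a$.

\textbf{Step 3.} For each $j\in J$, choose one star of its family uniformly and independently at random. Call an ordered missing pair $(x,y)$ with $y\in V_b$ \emph{charged} if both vertices lie in chosen stars and $\mu(x)\le\kappa s_b$. Given that $x$ lies in a chosen star, there are at most $\mu(x)$ candidates for $y$, and each is chosen with probability at most $1/s_b\le\kappa/\mu(x)$. Hence some choice has at most $\kappa(k+1)|J|$ charged pairs.

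For this choice, say that two stars conflict if a leaf of one is non-adjacent to a vertex of the other. By~\eqref{eq:scale}, each conflict gives a charged pair. By Tur\'an's theorem there are at least $|J|/(2\kappa(k+1)+1)\ge k$ stars no two of which conflict.
\end{proof}

The last lemma turns an $H$-free graph into a join. Approximation of near-extremal graphs by joins has recently been studied by Xu~\cite{Xu}, and we claim no priority for this type of statement. We prove the form needed in Section 4.

\begin{lem}\label{lem:join}
Let $\chi(H)=p+1\ge3$ and $h=|V(H)|$. Let $F$ be an $H$-free graph with parts $V_1,\dots,V_p$ such that, for each $i$, every set of at most $h$ vertices outside $V_i$ has at least $h$ common neighbors in $V_i$. Let $N$ be a positive integer. Suppose that $F$ has at most $N^2$ missing pairs, and that every set of at most $N$ vertices meets at most $z$ inner edges. Then one can add all missing pairs and delete at most $(2+h^3p^h)z$ inner edges so that the resulting graph is $H$-free.
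\end{lem}

\begin{proof}
At most $2N$ vertices $x$ have $\mu_F(x)>N$. Delete the at most $2z$ inner edges meeting them, and add all missing pairs. In the new graph, take a maximal family of embeddings of $H$ whose sets of inner edges are pairwise disjoint. Every copy of $H$ has an inner edge, so deleting the inner edges of the family leaves an $H$-free graph. Each embedding induces a partition $A_1,\dots,A_p$ of $V(H)$, where $A_i$ is the preimage of $V_i$. It suffices to show that no partition is induced by more than $hz$ members of the family.

Suppose that one is, and let $A_i'$ be the set of non-isolated vertices of $H[A_i]$. We embed $H$ in $F$. For $i=1,\dots,p$ in turn, place $A_i'$ as one of these members does, avoiding all vertices that form a missing pair of $F$ with a vertex placed earlier. Each vertex $x$ placed earlier has $\mu_F(x)\le N$, so at most $hN$ vertices must be avoided. They meet at most $hz$ inner edges and therefore exclude at most $hz$ members. Thus a choice is always available. The vertices of $A_i\setminus A_i'$ need only crossing edges, and they can be placed greedily in $V_i$. This gives $H\subseteq F$, a contradiction.
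\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Theorem~\ref{thm:OP} we may assume that $H$ is not edge-critical; in particular $H\ne K_r$. Let $G$ be a graph of large order $n$ with $\phi(G,H)\ge\ex(n,H)$. The plan is to remove a maximum packing of copies of $H$ and then to enlarge the remaining $H$-free graph by at least one edge for each removed copy. This produces an $H$-free graph with at least $\phi(G,H)$ edges.

Write $p=r-1$, $h=|V(H)|$ and $\sigma=\sigma(H)$, and set
$$\theta=\begin{cases}1/100&\text{under (a)},\\ (2p-4)/(2p-1)&\text{under (b) or (c)},\end{cases}
\qquad\eps=\frac{1-\theta}{200ph}.$$
Up to and including Claim~\ref{cl:count} we do not use (a), (b) or (c), and $\theta$ may be any constant in $(0,1)$. Asymptotic notation refers to $n\to\infty$ and is uniform in $G$.

Among all families $\cP$ of $\nu_H(G)$ edge-disjoint copies of $H$ in $G$, choose one for which the graph $R=G-\bigcup_{P\in\cP}E(P)$ minimizes $\sum_x\deg_R(x)^2$. Then $R$ is $H$-free and
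$$\phi(G,H)=e(R)+|\cP|.$$
Lemma~\ref{lem:stab} gives $e(G)\le e(T_{n,p})+o(n^2)$. As $\phi(G,H)\ge e(T_{n,p})$, we get $|\cP|=o(n^2)$ and $e(R)\ge e(T_{n,p})-o(n^2)$. Fix a partition $V_1,\dots,V_p$ of $V(G)$ that maximizes the number of crossing edges of $R$. By Lemma~\ref{lem:stab}, $R$ has $o(n^2)$ inner edges. Consequently it has $o(n^2)$ missing pairs, and $|V_i|=n/p+o(n)$ for all $i$. By maximality,
\begin{equation}\label{eq:cut}
e_R(x,V_j)\ge\iota_R(x)\quad\text{for all $x$ and $j$}.
\end{equation}

Define
$$X=\{x:\mu_R(x)>\eps n\},\quad W=\{x\in X:\iota_R(x)\ge\theta\mu_R(x)\},\quad L=X\setminus W,$$
and call the vertices outside $X$ \emph{good}. We have $|X|=o(n)$, and therefore:
\begin{itemize}
\item[($*$)] If $A$ is a set of at most $h$ good vertices outside $V_j$, then all but at most $n/(150p)$ vertices of $V_j$ are good and adjacent in $R$ to all of $A$.
\end{itemize}

The first claim is a quantitative form of a standard argument; compare~\cite{ABP}.

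\begin{claim}\label{cl:W}
We have $|W|=O(1)$ and
$$\sum_{w\in W}\prod_{j=1}^p\frac{e_R(w,V_j)}{|V_j|}\le\sigma-1+o(1).$$
If $\sigma=1$, then $W=\emptyset$.
\end{claim}

\begin{proof}
Any $\sigma$ vertices have only $o(n)$ common $R$-neighbors in some part. Otherwise, since $R$ has $o(n^2)$ missing pairs, $h$ random common neighbors from each part would span no missing pair with positive probability, and $R$ would contain $H$.

Take $W_0\subseteq W$ of bounded size, and pick $y_j\in V_j$ uniformly and independently for $j\in[1,p]$. With probability $1-o(1)$, at most $\sigma-1$ vertices of $W_0$ are adjacent in $R$ to all the $y_j$. Taking expectations proves the inequality with $W_0$ in place of $W$. By~\eqref{eq:cut}, each summand is at least $(\theta\eps)^p$. So $W$ has no subset of size $\lceil\sigma(\theta\eps)^{-p}\rceil$, and we may take $W_0=W$. The same lower bound gives the last assertion.
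\end{proof}

Let $\cP'$ consist of the members of $\cP$ in which no edge joins a vertex of $L$ to a vertex of $X$. Then $|\cP\setminus\cP'|\le|L||X|$.

\begin{claim}\label{cl:L}
If $P\in\cP'$ and $x\in V(P)\cap L$, then $x$ has a $P$-neighbor in every part.
\end{claim}

\begin{proof}
Suppose that $x$ has none in $V_j$. Its $P$-neighbors are good, so by ($*$) they have $\Omega(n)$ common $R$-neighbors. All but $o(n)$ vertices have $R$-degree at least $(1-1/p)n-o(n)$, whereas
$$\deg_R(x)\le(1-1/p)n-(1-\theta)\eps n+o(n).$$
Hence some common neighbor $y\notin V(P)$ has $\deg_R(y)>\deg_R(x)+h$. Replace $x$ by $y$ in $P$. This raises $\deg_R(x)$ and lowers $\deg_R(y)$ by $\deg_P(x)\in[1,h]$, and changes no other degree. The sum of the squared degrees decreases, a contradiction.
\end{proof}

For $x\in L$, let $m_x$ be the number of missing pairs of $R$ joining $x$ to good vertices, and put $m=\sum_{x\in L}m_x$. Note that $m_x\ge\eps n-o(n)$, so $m>0$ unless $L=\emptyset$. For $P\in\cP'$, let $a(P)$ be the number of crossing edges of $P$ that meet $L$. By edge-disjointness and Claim~\ref{cl:L},
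\begin{equation}\label{eq:a}
\sum_{P\in\cP'}a(P)\le m\qquad\text{and}\qquad a(P)\ge(p-1)|V(P)\cap L|.
\end{equation}

Call a set $S\subseteq E(P)$ \emph{spare} if $(P-S)\cup(R-T)$ contains a copy of $H$ for every set $T$ of at most $h^4$ edges of $R$. For example, the edges of $P$ at a vertex $u$ form a spare set if the $P$-neighbors of $u$ have $\Omega(n)$ common $R$-neighbors. In each case below we select a spare set $S_P$ for every $P\in\cP'$; it is empty unless stated otherwise. Put $R^+=R\cup\bigcup_{P\in\cP'}S_P$, and let $b(P)$ be the number of edges of $S_P$ that avoid $L$.

The second half of the next claim is a form of the symmetrization of Zykov~\cite{Zyk} and Simonovits~\cite{Sim}.

\begin{claim}\label{cl:free}
The graph $R^+$ is $H$-free. More generally, let $F$ be a graph on $V(G)$ and let $Z\subseteq V(G)$. Suppose that $F-Z\subseteq R^+$, and that every edge of $F$ meeting $Z$ is crossing and has no end in $X\setminus Z$. Then $F$ is $H$-free.
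\end{claim}

\begin{proof}
Suppose that $H^*\subseteq R^+$ is a copy of $H$. It shares edges with at most $e(H)$ members $P$ of $\cP$, and only through their sets $S_P$. Replace these members one at a time by copies of $H$ in $(P-S_P)\cup(R-T)$, where $T$ consists of the edges of $R$ used by $H^*$ and by the earlier replacements. Here $|T|\le e(H)(e(H)+1)\le h^4$. Adding $H^*$ now gives $|\cP|+1$ edge-disjoint copies of $H$ in $G$, which is impossible.

Next suppose that $F$ contains a copy of $H$. Replace its vertices in $Z$, one at a time, by unused good vertices of the same parts. By ($*$), each new vertex can be chosen adjacent in $R$ to the required neighbors outside $Z$ and to those already replaced. The result is a copy of $H$ in $R^+$, a contradiction.
\end{proof}

Form $Q$ from $R^+$ by deleting all edges that meet $L$ and then joining each vertex of $L$ to all good vertices outside its part. By Claim~\ref{cl:free} with $Z=L$, the graph $Q$ is $H$-free.

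\begin{claim}\label{cl:count}
$\displaystyle e(Q)-\phi(G,H)\ge(1-\theta-o(1))m+\sum_{P\in\cP'}(b(P)-1)$.
\end{claim}

\begin{proof}
The graph $Q$ has $m+\sum_{P\in\cP'}b(P)$ edges outside $R$. An edge of $R$ outside $Q$ meets $L$, and it is inner or lies within $X$. The number of such edges is at most
$$\sum_{x\in L}(\theta\mu_R(x)+|X|)\le\sum_{x\in L}(\theta m_x+2|X|)=(\theta+o(1))m.$$
Finally, $\phi(G,H)\le e(R)+|\cP'|+|L||X|$ and $|L||X|=o(1)\cdot m$.
\end{proof}

We now treat the three hypotheses in turn.

\begin{case}
$H$ satisfies (a).
\end{case}

Here $W=\emptyset$. Fix a proper $p$-coloring of $H-v$, and let $k$ be the least number of neighbors of $v$ in a color class. Since $\chi(H)=p+1$ and $H$ is not edge-critical, $k\ge2$. Also $\deg_H(v)\ge pk\ge2k$.

Call a vertex \emph{rich} if it has at least $n/(100p)$ neighbors in $R$ in each part other than its own. Good vertices are rich. Consider a $k$-star inside one part, with a rich center and good leaves. Map $v$ to the center, and map its $k$ neighbors in a color class attaining the minimum to the leaves. Put the rest of that class on good vertices of the same part, and put the other classes on good vertices of the other parts, one class in each. By ($*$), this can be done greedily while avoiding the ends of any $h^4$ given edges. Thus:
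\begin{itemize}
\item[($**$)] Such a star extends to a copy of $H$ by edges of $R-T$, for every set $T$ of at most $h^4$ edges.
\end{itemize}

For $P\in\cP'$, let $c_P$ be the image of $v$ under a fixed isomorphism $H\to P$. If $a(P)\le1$, then $|V(P)\cap L|=a(P)$ by~\eqref{eq:a}. If in addition $c_P\in L$, then $c_P$ is joined in $P$ to at least $2k-1$ good vertices of its own part. So every $P\in\cP'$ has exactly one of the following types.

\textbf{(I)} $a(P)\ge2$.

\textbf{(II)} $a(P)\le1$, and $c_P$ is rich and has at least $k$ good $P$-neighbors in its own part. Let $S_P$ consist of all edges of $P$ except those from $c_P$ to $k$ such neighbors. It is spare by ($**$). If $c_P$ is good, the edges at $c_P$ show that $b(P)\ge k-a(P)$. If $c_P\in L$, then $b(P)\ge e(H-v)\ge1$. In both cases $b(P)\ge2-a(P)$.

\textbf{(III)} $a(P)\le1$, and $c_P$ is good and has at most $k-1$ good $P$-neighbors in its own part. Then at least $k+1-a(P)$ crossing edges of $P$ join $c_P$ to good vertices. All of them are missing in $Q$.

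\textbf{(IV)} $a(P)=1$, and $c_P\in L$ is not rich. Then $P$ has at least $2k-1\ge3$ inner edges at $c_P$. So a vertex $x\in V_i$ equals $c_P$ for at most $|V_i|/3$ such copies. Since $x$ is not rich, $m_x\ge0.99n/p-o(n)$. Hence there are at most $0.34m$ copies of this type.

Let $Z$ be the set of vertices $c_P$ with $P$ of type (III). Form $Q'$ from $Q$ by deleting all inner edges meeting $Z$ and adding all missing pairs meeting $Z$. Claim~\ref{cl:free}, applied with $Z\cup L$, shows that $Q'$ is $H$-free. The inner edges of $Q$ lie in $R^+$ and have good ends, so ($**$) gives $\iota_Q(x)\le k-1$ for $x\in Z$. As the copies are edge-disjoint,
$$e(Q')-e(Q)\ge\sum_{P\text{ of type (III)}}\big(k+1-a(P)\big)-(k-1)|Z|\ge\sum_{P\text{ of type (III)}}(2-a(P)).$$

Add this to Claim~\ref{cl:count}, whose first term on the right is at least $0.98m$. From that term allot $\frac34a(P)$ to each $P\in\cP'$, and a further $\frac12$ to each copy of type (IV). This uses at most $0.75m+0.17m$. Counting also $b(P)$ and the last display, copies of the four types receive at least $\frac32$, $\frac74$, $\frac74$ and $\frac54$, respectively. Therefore
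$$0\ge\ex(n,H)-\phi(G,H)\ge e(Q')-\phi(G,H)\ge0.06m+\tfrac14|\cP'|.$$
So $L=\emptyset$ and $\cP=\cP'=\emptyset$. Thus $G$ is $H$-free, and it is an extremal graph for $H$.

\begin{case}
$H$ satisfies (b).
\end{case}

We begin with an estimate that also applies under (c). In both cases $p\ge3$, so $1-\theta=3/(2p-1)>1/(p-1)$. By~\eqref{eq:a}, at most $m/(p-1)$ members of $\cP'$ meet $L$. Let $\cP^*$ be the set of members of $\cP$ that avoid $L$. Claim~\ref{cl:count} gives a constant $\eta>0$ with
\begin{equation}\label{eq:star}
e(Q)-\phi(G,H)\ge\eta m+\sum_{P\in\cP^*}(b(P)-1).
\end{equation}

A vertex $x\in V_i\setminus L$ satisfies
$$n-\deg_R(x)=|V_i|-\iota_R(x)+\mu_R(x)\le|V_i|/\theta.$$
For good $x$ this follows from the choice of $\eps$. For $x\in W$ it follows from $\mu_R(x)\le\iota_R(x)/\theta$ and $\iota_R(x)\le|V_i|$. Since $(p-2)/\theta=p-\frac12$, any set of at most $p-2$ vertices outside $L$ has at least $n/(2p)-o(n)$ common $R$-neighbors.

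As $\delta(H)\le p-2$, for each $P\in\cP^*$ we may take $S_P$ to be the set of edges at a vertex of minimum degree. Then $b(P)=\delta(H)\ge1$, and \eqref{eq:star} gives $\phi(G,H)\le e(Q)\le\ex(n,H)$. If $\delta(H)\ge2$, it also forces $m=0$ and $\cP=\cP^*=\emptyset$, so $G$ is an extremal graph for $H$.

\begin{case}
$H$ satisfies (c).
\end{case}

Put $k=\max\{20,\lfloor2h/r\rfloor\}$. Since $k\le20h/r$ and $r^7\ge24^7h^6\ge(40h)^6$, we have $r\ge64k^6$. In particular $\theta>0.9$. In a proper $r$-coloring of $H$, at least half of the classes have size at most $k$. Fix $k+1$ such classes $C_0,\dots,C_k$. Note that $\sigma\le k$.

Call a part \emph{clean} if, among the missing pairs of $R$ that meet $W$, at most $n/(2kp)$ have an end in this part. Let $q$ be the number of clean parts.

\begin{claim}\label{cl:clean}
We have $q\ge50k^6$. Moreover, let $A$ be a set of at most $h$ vertices outside $V_j$, and suppose that $V_j$ is clean or that $A\cap W$ is covered by $k$ clean parts. Then at least $n/(3p)$ good vertices of $V_j$ are adjacent to all of $A\setminus L$ in $R$, and hence to all of $A$ in $Q$.
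\end{claim}

\begin{proof}
Let $w\in W\cap V_i$. Put $x_j=1-e_R(w,V_j)/|V_j|$ for $j\ne i$, and $y=\sum_{j\ne i}x_j$. Then $\mu_R(w)=(1+o(1))yn/p$. By~\eqref{eq:cut} and the definition of $W$, each factor of the product for $w$ in Claim~\ref{cl:W} is at least $0.9y$. Hence $y\le10/9$, and $1-x_j\ge0.9x_j$ gives $x_j<0.6$. Since $1-x\ge e^{-2x}$ for $0\le x\le0.6$, the product is at least $0.9ye^{-2y}\ge y/11$. Claim~\ref{cl:W} now yields $\sum_{w\in W}\mu_R(w)\le11kn/p$. Each pair meets two parts, so at most $44k^2$ parts are not clean. Thus $q\ge p-44k^2\ge50k^6$.

Under either assumption on $A$, at most $n/(2p)$ vertices of $V_j$ have an $R$-non-neighbor in $A\cap W$. Applying ($*$) to the good vertices of $A$ completes the proof.
\end{proof}

We choose $S_P$ for $P\in\cP^*$ as follows. Call an edge \emph{pendant} if it has an end of degree $1$. If $P$ has two pendant edges, take two of them. They form a spare set because every vertex outside $L$ has $R$-degree $\Omega(n)$. Otherwise, if some vertex of degree at least $2$ in $P$ has no $P$-neighbor in some clean part, take the edges of $P$ at this vertex. They form a spare set by Claim~\ref{cl:clean}. In both situations $b(P)\ge2$. Call the remaining members of $\cP^*$ \emph{rigid}, and let $\rho$ be their number.

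If $\rho=0$, then \eqref{eq:star} forces $m=0$ and $\cP=\emptyset$, so $G$ is an extremal graph for $H$. It remains to prove the following.

\begin{claim}
$\rho=0$.
\end{claim}

\begin{proof}
Suppose that $\rho>0$. By~\eqref{eq:star}, $e(Q)\ge\ex(n,H)-\rho$. For each clean part $V_j$, define $Y_j$ and $M_j$ as in Lemma~\ref{lem:stars}, with $\mu=\mu_Q$.

A rigid copy $P$ has at most one pendant edge, so some vertex $u$ on a cycle of $P$ lies on no pendant edge. Then $u$ has a $P$-neighbor $x\in V_j$, and $\deg_P(x)\ge2$. In turn $x$ has a $P$-neighbor in every clean part. So at least $q-1$ edges of $P$ at $x$ are missing pairs of $Q$. As $q-1>20k^2$, we have $x\in Y_j$. Summing over the rigid copies gives $M_j\ge(q-1)\rho>2\rho$.

Modify $Q$ by deleting the inner edges meeting $Y_j$ and adding the $M_j$ missing pairs meeting $Y_j$. The new graph is $H$-free. Indeed, in a copy of $H$, each vertex of $Y_j$ could be replaced by an unused common $Q$-neighbor of its neighbors, by Claim~\ref{cl:clean}, and this would give a copy in $Q$. So the modification gains at most $\rho$ edges. It follows that at least $M_j-\rho>M_j/2$ edges of $Q[V_j]$ meet $Y_j$.

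Also, $Q[V_j]$ is $K_{k,k}$-free. Otherwise we could embed $C_0$ and $C_1$ in $V_j$, and then use Claim~\ref{cl:clean} to embed the other $p-1$ classes greedily on good vertices of the other parts.

Thus Lemma~\ref{lem:stars} applies to the subgraph of $Q$ induced by the clean parts, and it provides $k$ stars. Write $C_0=\{v_1,\dots,v_s\}$, where $s\le k$. For $i\in[1,s]$, map $v_i$ to the center of the $i$th star and $C_i$ into its leaves. Since the classes are independent, this embeds $H[C_0\cup\dots\cup C_s]$ in $Q$ within $s$ clean parts. By Claim~\ref{cl:clean}, the remaining $p-s$ classes can be embedded greedily on good vertices of the remaining $p-s$ parts. Hence $H\subseteq Q$, a contradiction.
\end{proof}

Theorem~\ref{thm:main} is now proved.\qed

\section{Proof of Theorem \ref{thm:error}}

By Theorem~\ref{thm:main}(a) we may assume that $\sigma\ge2$, so $H$ is not edge-critical. Let $G$ attain $\phi(n,H)$. We use the notation of Section 3 and Claims~\ref{cl:W}--\ref{cl:count}, with $\theta=1/100$. Only $O(n)$ members of $\cP$ meet $W$. Let $\cP''$ be the set of members of $\cP'$ that avoid $W$.

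\begin{claim}\label{cl:flat}
If $P\in\cP''$ has at most one crossing edge, then $S_P$ can be chosen with $b(P)\ge2$.
\end{claim}

\begin{proof}
It suffices to find a good vertex $u$ with $\deg_P(u)\ge2$ whose $P$-neighbors are all good and lie in the part of $u$. The edges of $P$ at $u$ are then spare by ($*$).

If $P$ avoids $L$, take a vertex on a cycle of $P$ that is not an end of a crossing edge. Otherwise, by Claim~\ref{cl:L}, $P$ has exactly one vertex $x\in L$, and $x$ is an end of the crossing edge. Then any vertex $u\ne x$ of degree at least $2$ that is not adjacent to $x$ in $P$ will do. If there were no such vertex, then in a proper $r$-coloring of $P$ all other vertices in the class of $x$ would have degree $1$. As $r\ge3$, they could be moved to other classes, contrary to $\sigma\ge2$.
\end{proof}

Choose these sets $S_P$, and leave all others empty. Let $F=Q-W$, and let $M$ be the number of missing pairs of $F$. Each member of $\cP''$ not covered by Claim~\ref{cl:flat} has at least two crossing edges, and each of these edges is counted by $m$ or by $M$. So there are at most $(m+M)/2$ such members. Since $e(F)\ge e(Q)-O(n)$, Claim~\ref{cl:count} gives
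$$\phi(G,H)\le e(F)+\tfrac12M+O(n).$$
If $M=0$ we are done, because $F$ is $H$-free and both exponents in the theorem are at least $1$. Otherwise put $N=\lceil\sqrt M\rceil\le n$, and let $z$ be the largest number of inner edges of $F$ meeting a set of at most $N$ vertices. Every vertex $x$ of $F$ has $\mu_F(x)\le\eps n$, so Lemma~\ref{lem:join} applies. It gives $\ex(n,H)\ge e(F)+M-O(z)$, and hence
\begin{equation}\label{eq:final}
\phi(n,H)-\ex(n,H)\le O(z+n)-\tfrac12M.
\end{equation}

No part of $F$ contains $K_{\sigma,h}$, since such a subgraph would extend greedily to a copy of $H$. Lemma~\ref{lem:KST}, applied to the graph of inner edges, gives $z=O(\sqrt M\,n^{1-1/\sigma}+n)$. For every constant $C$,
$$C\sqrt M\,n^{1-1/\sigma}-\tfrac12M\le\tfrac12C^2n^{2-2/\sigma}.$$
Together with~\eqref{eq:final}, this proves the first estimate.

Finally, suppose that $\ex(n,H)=e(T_{n,p})+O(n^{1+\alpha})$. Let $A$ be a set of $t$ vertices in one part of $F$. The join of $F[A]$ with $p-1$ independent sets of size $t$ is $H$-free, since a copy of $H$ in it could be transferred greedily to $F$. Hence
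$$e(F[A])\le\ex(pt,H)-e(T_{pt,p})=O(t^{1+\alpha}).$$
So any $2N$ vertices span $O(N^{1+\alpha})$ inner edges. Covering $V(F)$ by $\lceil n/N\rceil$ sets of size at most $N$, we obtain $z=O(nN^\alpha)=O(nM^{\alpha/2})$. For a constant $C$, the quantity $CnM^{\alpha/2}-\frac12M$ is negative unless $M\le(2Cn)^{2/(2-\alpha)}$, and in that range it is $O(n^{2/(2-\alpha)})$. The second estimate now follows from~\eqref{eq:final}.\qed

\begin{thebibliography}{99}

\bibitem{ABP}
P. Allen, J. B\"ottcher and Y. Person, An improved error term for minimum $H$-decompositions of graphs, {\it J. Combin. Theory Ser. B} {\bf108} (2014) 92--101.

\bibitem{Bol}
B. Bollob\'as, On complete subgraphs of different orders, {\it Math. Proc. Cambridge Philos. Soc.} {\bf79} (1976) 19--24.

\bibitem{EGP}
P. Erd\H{o}s, A. W. Goodman and L. P\'osa, The representation of a graph by set intersections, {\it Canad. J. Math.} {\bf18} (1966) 106--112.

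\bibitem{HQL}
X. Hou, Y. Qiu and B. Liu, Decomposition of graphs into $(k,r)$-fans and single edges, arXiv:1510.00811.

\bibitem{HQL2}
X. Hou, Y. Qiu and B. Liu, Tur\'an number and decomposition number of intersecting odd cycles, arXiv:1610.00815.

\bibitem{KST}
T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, {\it Colloq. Math.} {\bf3} (1954) 50--57.

\bibitem{LS}
H. Liu and T. Sousa, Decompositions of graphs into fans and single edges, {\it J. Graph Theory} {\bf85} (2017) 400--411.

\bibitem{OP}
L. \"Ozkahya and Y. Person, Minimum $H$-decompositions of graphs: edge-critical case, {\it J. Combin. Theory Ser. B} {\bf102} (2012) 715--725.

\bibitem{PS}
O. Pikhurko and T. Sousa, Minimum $H$-decompositions of graphs, {\it J. Combin. Theory Ser. B} {\bf97} (2007) 1041--1055.

\bibitem{Sim}
M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: {\it Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

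\bibitem{Xu}
C. Xu, Approximating Tur\'an numbers by balanced product graphs, arXiv:2611.40283.

\bibitem{Zyk}
A. A. Zykov, On some properties of linear complexes, {\it Mat. Sbornik N.S.} {\bf24(66)} (1949) 163--188.

\end{thebibliography}
\end{document}
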